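\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ques}[prop]{Question}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{adden}[prop]{Addendum}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{examples}[prop]{Examples}
\theoremstyle{remark}
\newtheorem{Remark}[prop]{Remark}
\def\C{{\mathbb C}}
\def\CP{{\mathbb C\mathbb P}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\inter{\mathop{\rm int}\nolimits}
\def\diam{\mathop{\rm diam}\nolimits}
\def\id{\mathop{\rm id}\nolimits}
\def\co{\colon\thinspace}

\begin{document}
\title{Stein splittings of compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the complex projective plane is split into two Stein open sets by a tame, topologically embedded 3--sphere. This settles the topological form of the existence problem for Levi-flat hypersurfaces in $\CP^2$. More generally, every compact complex manifold of dimension $n\ge2$ has such a splitting, and one can be found in the topological isotopy class of any hypersurface whose sides are handlebodies with indices at most $n$. This includes $\CP^n$ for $n\ge3$, where Levi-flat hypersurfaces are known not to exist even with Lipschitz regularity. Our hypersurfaces have measure zero and contain no complex curves. The two Stein sets are grown toward each other by an infinite sequence of isotopies, using Casson handles when $n=2$.
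\end{abstract}
\maketitle

\section{Introduction}

It is hard for a real hypersurface in a complex manifold to be pseudoconvex from both sides. If it is smooth, its Levi form must vanish, so it is foliated by complex hypersurfaces. Closed {\em Levi-flat} hypersurfaces of this sort are scarce. Ohsawa \cite{O} and Nemirovski \cite{N1} found some that bound Stein open sets, but only in special complex surfaces. In $\CP^n$ with $n\ge3$ there are none: this was proved by Lins Neto \cite{LN} in the real analytic case, by Siu \cite{Siu} in the smooth case, and by Cao and Shaw \cite{CS} in the Lipschitz case. The problem for $\CP^2$, which is tied to the study of minimal sets of holomorphic foliations \cite{CLS}, has resisted solution for decades. Since a pseudoconvex proper open subset of $\CP^n$ is Stein \cite{T}, the problem can be posed without mentioning derivatives:

\begin{ques}\label{Q}
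Can $\CP^2$ be split into two Stein open sets along a closed 3--manifold? Which compact complex manifolds have such a splitting along a real hypersurface?
\end{ques}

\noindent Weakening the regularity does not obviously help. By theorems of Shcherbina \cite{Sh} and Chirka \cite{Ch}, even the graph of a continuous function is a union of complex hypersurfaces if both of its sides are pseudoconvex. We study Question~\ref{Q} for hypersurfaces that are {\em tame}, meaning that they are topologically embedded with a bicollar. These are the hypersurfaces along which one cuts in the topological category.

The closest earlier result is due to Gompf. He showed that a collared topological 2--handlebody in a complex surface can be ambiently isotoped so that its interior is Stein \cite{Cr}, strengthening \cite{JSG}. In \cite{Cr} he recalls the splitting problem for $\CP^2$ and obtains an approximate solution: there is a topologically embedded $I\times S^3$ in $\CP^2$ whose complement consists of two Stein open sets. He also finds such a thickened 3--manifold in every compact complex surface. The thickness is a real obstacle, since collapsing the interval factor enlarges the two open sets with no regard for their convexity. We remove it.

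\begin{thm}\label{introCP2}
A round 3--sphere in $\C^2\subset\CP^2$ is topologically ambiently isotopic in $\CP^2$ to a 3--sphere whose two complementary components are both Stein.
\end{thm}

\noindent This is a special case of Theorem~\ref{split}, which also answers the second part of the question:

\begin{thm}\label{introAll}
Every compact, connected complex manifold of dimension $n\ge2$ is split into two Stein open sets by a closed, tame hypersurface. In fact, any closed, smooth hypersurface that cuts the manifold into two handlebodies with indices at most $n$ is topologically ambiently isotopic to such a hypersurface. The latter can be chosen to have measure zero and to contain no nonconstant holomorphic disk.
\end{thm}

\noindent For $n\ge3$, the handlebody hypothesis is also necessary (Corollary~\ref{iff}). Applied to $\CP^n$, the theorem shows that the results of \cite{LN}, \cite{Siu} and \cite{CS} fail for tame hypersurfaces with pseudoconvex sides. Its last sentence shows that the theorems of Shcherbina and Chirka also fail for these. That sentence marks the limit of our result as well. Our hypersurfaces are not foliated, and we do not decide whether $\CP^2$ contains a smooth Levi-flat hypersurface.

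The main idea comes from Gompf's work on minimal genera of open 4--manifolds \cite{MinGen}. A 2--handle need not be compatible with any Stein structure. However, a topological isotopy turns it into a smooth kinky handle, with as many positive double points as the Stein condition requires, together with some new topological 2--handles. Gompf repeats this along an infinite nest of handlebodies. He thereby changes the smooth structure near a tame submanifold, and detects the change by the adjunction inequality \cite[Lemma~4.4 and Section~6]{MinGen}. We run such a process on both sides of a hypersurface at once, and use it to build an increasing sequence of Stein domains.

The difficulty is to make the gap between the two sides close up to a manifold. Handle attachment only enlarges a Stein domain by a thin neighborhood of an $n$--complex, so it hardly changes the gap as a set. We use it instead to change the product structure of the gap. We attach interlocking $n$--dimensional walls to the two sides, built over dual skeleta of a fine triangulation of the hypersurface. What remains of the gap is a folded collar with very short fibers. When $n=2$, we must also shrink the 2--handles that are left over at each step, or the limit would fail to be an embedding. For this we alternate Bing and Whitehead doubling. That device is due to Freedman \cite{FQ}, and was brought into Stein theory in \cite{Cr}.

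Section~\ref{Background} states the results that we quote. Section~\ref{Handles} shrinks the leftover 2--handles. Section~\ref{Fold} folds the collar, proving our Main Lemma~\ref{main}. We pass to the limit in Section~\ref{Splittings}, and examine the failure of smoothness in Section~\ref{Related}.

\section{Preliminaries}\label{Background}

Throughout, $X$ is a compact, connected complex manifold of complex dimension $n\ge2$, with the distance function $d$ of a Riemannian metric. A {\em move} is a homeomorphism of $X$ that is isotopic to the identity. When $n\ge3$, all moves, collars and handles will be smooth until we pass to the limit in Section~\ref{Splittings}, and we round corners without comment. When $n=2$, they are only topological unless otherwise stated.

\begin{de}
A {\em Stein domain} is a compact set $W=\{u\le0\}\subset X$, where $u$ is a smooth, strictly plurisubharmonic function on a neighborhood of $W$ with 0 as a regular value. It may be empty or disconnected. Another Stein domain $W'$ {\em extends} $W$ if $W\subset W'$ and $\inter W$ is Runge in $\inter W'$.
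\end{de}

\noindent Extension is transitive. If each $W_{k+1}$ extends $W_k$, then $\bigcup_k\inter W_k$ is a Stein manifold \cite{St}.

Let $V\subset X$ be a compact submanifold of codimension 0. A {\em $k$--handle on $V$} is a set $e(D^k\times D^{2n-k})$, where $e\co D^k\times\R^{2n-k}\to X$ is an embedding with $e^{-1}(V)=\partial D^k\times\R^{2n-k}$. We call the image of $e$ the {\em open handle}. By restricting and reparametrizing $e$, we can assume that it lies in any given neighborhood of the handle. Contracting the second factor gives a move, supported in that neighborhood and preserving $V$, that makes the handle as thin as we like. An {\em $n$--handlebody on $V$} is made from $V$ by attaching finitely many disjoint 0--handles, then disjoint 1--handles, and so on up to index $n$. If $V$ is not mentioned, it is empty.

For $n=2$ we need some standard models; see \cite{FQ} and \cite[Section~2]{Cr}. The {\em rim} of the 2--handle $D^2\times D^2$ is the solid torus $D^2\times\partial D^2$. Modify the core $D^2\times\{0\}$ either by adding local double points or by adding small trivial tubes. The resulting surface has a regular neighborhood $T$ containing $\partial D^2\times D^2$, such that the rest of $D^2\times D^2$ consists of disjoint 2--handles on $T$. There is one of these for each double point, or two for each tube. We call $T$ a {\em disk stage} or {\em surface stage}, respectively, and call these 2--handles its {\em caps}. The rims of the caps lie inside the original rim. For a surface stage they form a {\em ramified Bing double}: one takes parallel solid tori in the original rim, one for each tube, and replaces each by its Bing double. For a disk stage one obtains Whitehead doubles instead. Placing a disk stage in $D^2\times D^2$, then one in each of its caps, and continuing forever, produces a standardly embedded Casson handle. We write $k_\pm$ for the numbers of positive and negative double points of a surface or stage.

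The first result we quote is the handle straightening of Quinn \cite{Q}, combined with Freedman's theorem \cite{F} on Casson handles.

\begin{thm}\label{straight}
Let $e$ be a homeomorphism from $D^k\times\R^{4-k}$ to a smooth, oriented 4--manifold, restricting to a diffeomorphism of the boundaries.
\begin{itemize}
\item[a)] If $k\le1$, there is a homeomorphism $e'$, agreeing with $e$ on the boundary and outside a compact set, that is a smooth embedding near the core.
\item[b)] If $k=2$ and $m$ is given, there is such an $e'$ that is instead a smooth embedding on some disk stage, whose image has $k_+-k_-\ge m$.
\item[c)] For any standardly embedded Casson handle in $D^2\times\R^2$, some compactly supported homeomorphism of $D^2\times\R^2$ fixes the boundary and carries the core into the Casson handle.
\end{itemize}
\end{thm}

\noindent These statements are in the first paragraph of the proof of \cite[Lemma~4.4]{MinGen}, which rests on \cite[Theorem~5.2]{JSG}. Part (b) is phrased there in terms of the image. Namely, $e$ can be changed so that $e(D^2\times D^2)$ is a smooth copy of a disk stage $T$, with topological 2--handles attached in place of its caps. Here $T$ is the first stage of a Casson handle that can be refined at will, so $k_+$ can be increased with $k_-$ fixed. This description gives a second homeomorphism from $D^2\times D^2$ to $e(D^2\times D^2)$ that is smooth on $T$, and that we can take to agree with $e$ on the attaching region. The two differ by a self-homeomorphism of $D^2\times D^2$. Its restriction to the rim fixes the boundary torus, so is isotopic to the identity rel that torus. It therefore extends over $D^2\times\R^2$ with compact support, fixing the boundary, and composing with $e$ gives (b).

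The second result attaches handles to Stein domains inside $X$.

\begin{thm}\label{stein}
Let $N$ be a neighborhood of a $k$--handle on a Stein domain $W$, with $k\le n$.
\begin{itemize}
\item[a)] If $(k,n)\ne(2,2)$ and the handle is smooth, then an isotopy supported in $N$ carries the union of $W$ and the handle onto a Stein domain extending $W$.
\item[b)] Suppose that $k=n=2$, and that the open handle lies in $N$ and has a smooth attaching map. Then there is an integer $m$ with the following property. Let $F$ be a compact, connected, oriented surface, smoothly and generically immersed in the open handle and bounded by the attaching circle, with $g(F)+k_+-k_-\ge m$. Then an isotopy supported in $N$ carries the union of $W$ and a smooth regular neighborhood of $F$ onto a Stein domain extending $W$.
\end{itemize}
\end{thm}

\noindent Part (a) is due to Eliashberg \cite{E}; see \cite[Chapters~7 and 8]{CE}. Part (b) is the remedy for the missing case that was introduced in \cite{Ann} and carried out ambiently in \cite{JSG}; see also \cite{Fo} and \cite{Cr}. We recall why a single $m$ works for every $F$. Make the attaching circle Legendrian within $N$, once and for all. The algebraic counts of positive and negative complex points of $F$ then have the form $c_\pm-(g(F)+k_+-k_-)$. The constants $c_\pm$ only depend on the relative homology class of $F$, which is the same for all $F$. If neither count is positive, both can be brought to zero by stabilizing the Legendrian circle. After an isotopy, $F$ is then totally real with standard double points, and Eliashberg's construction applies. That construction is usually described as also adding a thin collar along all of $\partial W$. Since strict pseudoconvexity is an open condition, this collar can be tapered off within $N$, and $\inter W$ is still Runge in the resulting smaller domain.

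Finally, we need Bing's shrinking lemma \cite{B}, \cite[Section~9]{D}.

\begin{lem}\label{bing}
Given a solid torus $Y$ with a metric, and $\eta>0$, there is an integer $r$ such that the solid tori of any $r$--fold iterated ramified Bing double in $Y$ can be given diameters less than $\eta$ by an isotopy of $Y$ rel boundary.
\end{lem}

\noindent The proof fixes finitely many meridian disks of $Y$, and positions each Bing double so as to reduce the number of disks met by its components. It treats each solid torus separately, and parallel copies meet the disks just as the original does. Thus, $r$ is independent of the ramification.

\section{Controlling the 2--handles}\label{Handles}

Fix a nonempty closed hypersurface $M$ with a bicollar $M\times[-1,1]\subset X$. For $0<t<1$, let
$$H_t=X-M\times(-t,t).$$
This set includes both sides of $M$, which we treat simultaneously. We will construct a sequence of moves converging in the complete metric
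$$\rho(h,h')=\max\Big\{\sup_x d\big(h(x),h'(x)\big),\ \sup_y d\big(h^{-1}(y),h'^{-1}(y)\big)\Big\}$$
on the homeomorphism group of $X$. For this, sets must be measured both in the domain and in the range.

\begin{de}\label{position}
Let $h$ be a move. The {\em $h$--size} of a set $S\subset X$ is the larger of $\diam S$ and $\diam h^{-1}(S)$. The $h$--size of a move $g$ is the supremum of the $h$--sizes of the sets $\{y,g(y)\}$.

A {\em position} $(h,t,W)$ consists of a move $h$, a number $t\in(0,1)$ and a Stein domain $W$, subject to the following condition. If $n\ge3$, then $h(H_t)=W$. If $n=2$, then $h(H_t)$ is the union of $W$ and a specified finite collection of disjoint 2--handles on $W$, called the {\em handles} of the position. The {\em fibers} of the position are the arcs $h(\{x\}\times[-t,t])$, $x\in M$. Its {\em mesh} is the supremum of the $h$--sizes of its fibers and handles.
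\end{de}

We will use the following consequence of the triangle inequality without further mention. If $g$ has $h$--size at most $\delta$ and $h'=g\circ h$, then $\rho(h,h')\le\delta$, and the $h'$--sizes of both $S$ and $g(S)$ exceed the $h$--size of $S$ by at most $2\delta$. This also applies to $h'=h\circ\varphi$, with $g=h\circ\varphi\circ h^{-1}$. We write $O(\delta)$ for any quantity bounded by $C\delta$, where $C$ only depends on $n$.

\begin{lem}\label{one}
Let $N$ be a neighborhood of a handle $e(D^k\times D^{2n-k})$ on a Stein domain $W$, with $k\le n$.
\begin{itemize}
\item[a)] If $(k,n)\ne(2,2)$, some move supported in $N$ carries the union of $W$ and the handle onto a Stein domain extending $W$.
\item[b)] If $k=n=2$, there is a stage $T$ and a move supported in $N$ that carries $W\cup e(T)$ onto a Stein domain extending $W$. We can choose whether $T$ is a disk stage or a surface stage.
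\end{itemize}
\end{lem}

\begin{proof}
For $n\ge3$ this is Theorem~\ref{stein}(a), so let $n=2$. Homeomorphisms of 3--manifolds can be smoothed by small isotopies \cite{Mo}, \cite{Mu}. Thus, after a move supported in $N$ and preserving $W$, we can assume that the open handle lies in $N$ and has a smooth attaching map. For any $e'$ as in Theorem~\ref{straight}, the map $e'\circ e^{-1}$ extends by the identity to a homeomorphism of $X$ that is supported in $N$ and fixes $W$. It is a move by the Alexander trick, so we may replace $e$ by $e'$.

For (a), we use Theorem~\ref{straight}(a), make the handle thin enough to be smooth, and apply Theorem~\ref{stein}(a). For (b) with a disk stage, we take $m$ from Theorem~\ref{stein}(b), and use Theorem~\ref{straight}(b) to make $e$ smooth on a disk stage $T_0$ with $k_+-k_-\ge m$.

To obtain a surface stage instead, resolve each double point of the core of $T_0$ compatibly with its orientation. This gives an embedded surface $F\subset T_0$ of genus $k_++k_-\ge m$. A local double point is modeled on a disk in $B^4$ consisting of the cone on a Hopf link and a band. Replacing the cone by a Hopf annulus gives a pushed-in genus--1 Seifert surface of the unknot, which is a trivial disk with a trivial tube. Thus, $F$ is smoothly isotopic rel boundary to the core of a surface stage $T$. After precomposing $e$ with a compactly supported diffeomorphism fixing the boundary, we can assume that $e$ is smooth on $T$. Theorem~\ref{stein}(b) again applies.
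\end{proof}

\begin{cor}\label{absorb}
Suppose that $h$ is a move and $h(H_t)$ is an $n$--handlebody on a Stein domain $W$, with all handles of $h$--size less than $\eta$. Then there is a position $(g\circ h,t,W')$ such that $W'$ extends $W$, the move $g$ has $h$--size $O(\eta)$, and the handles have $(g\circ h)$--size $O(\eta)$. The support of $g$ can be taken in any neighborhood of the union of the original handles.
\end{cor}

\begin{proof}
Apply Lemma~\ref{one}(a) to the 0--handles, using disjoint neighborhoods of size less than $\eta$. The resulting move has size at most $\eta$. It carries the remaining handles to a handlebody on the new Stein domain, with handles of size less than $3\eta$. Repeat for each index in turn, omitting index 2 when $n=2$. There are at most $n+1$ rounds.
\end{proof}

The 2--handles of a position can never all be absorbed in this way, but they can be exchanged for arbitrarily small ones.

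\begin{lem}\label{shrink}
Let $n=2$, let $(h,t,W)$ be a position, and let $N_1,\dots,N_p$ be disjoint neighborhoods of its handles. For every $\eta>0$, there is a position $(g\circ h,t,W')$ whose handles have $(g\circ h)$--size less than $\eta$, where $W'$ extends $W$, and $g$ is supported in $\bigcup N_i$ and preserves each $N_i$.
\end{lem}

\begin{proof}
We modify the position repeatedly, keeping the notation $(h,t,W)$. Preimages are always taken under the current $h$. All changes occur within the sets $N_i$, whose preimages therefore remain fixed. We use two operations.

To {\em add a stage}, apply Lemma~\ref{one}(b) to every handle, using disjoint neighborhoods. If $g$ is the resulting move, replace $h$ by $g\circ h$ and $W$ by the new Stein domain, and take the images of the caps as the new handles. Since $(g\circ h)^{-1}\circ g=h^{-1}$, the preimages of the new handles are just the caps, in their standard places inside the preimages of the old handles.

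To {\em reparametrize} by a move $\varphi$ preserving $H_t$, replace $h$ by $h\circ\varphi^{-1}$. This leaves $W$ and the handles unchanged, and applies $\varphi$ to their preimages.

We first shrink the preimages of the rims. These are solid tori $Y_i\subset\partial H_t$. Choose $r$ as in Lemma~\ref{bing}, large enough for every $Y_i$, and add $r$ surface stages. The preimages of the new rims form an $r$--fold iterated ramified Bing double in each $Y_i$. The isotopies given by that lemma extend over thin bicollars of the solid tori $Y_i$ in $X$, giving a move that preserves $H_t$. After we reparametrize by it, every rim has preimage of diameter less than $\eta$.

Next, we shrink the preimages of the entire handles. Let $L$ be the preimage of a current handle, identified with $D^2\times D^2$. If we were to add disk stages forever, we would build an infinite tower in $L$. Narrowing its stages slightly gives a standardly embedded Casson handle in $D^2\times\inter D^2$. Every compact subset of this Casson handle misses the caps of all sufficiently high stages. By Theorem~\ref{straight}(c), some homeomorphism $\kappa$ of $L$ fixes $\partial L$ and carries the core into the Casson handle. Thus, the image of the core misses the caps of some finite stage. We stop at a stage that is high enough for every $L$. If $K$ denotes the union of its caps in $L$, then $\kappa^{-1}(K)$ is a compact set that misses both the core and the attaching region. A homeomorphism of $L$ that fixes $\partial L$ and is radial in the second factor now pushes $\kappa^{-1}(K)$ into an arbitrarily thin neighborhood of the rim of $L$. This rim has diameter less than $\eta$. Homeomorphisms of $L$ rel boundary extend by the identity to moves preserving $H_t$. After reparametrizing by these, we conclude that every handle has preimage of diameter less than $\eta$.

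Finally, we shrink the handles themselves. Choose disjoint neighborhoods of them whose preimages have diameter less than $\eta$. This property persists when $h$ is composed with moves supported in these neighborhoods. Cut the core of each handle into small 0--, 1-- and 2--handles relative to its boundary. By such a move, make the handle so thin that the corresponding 4--dimensional handles have diameter less than $\eta$. Now $h(H_t)$ is a 2--handlebody on $W$ whose handles have $h$--size less than $\eta$. Corollary~\ref{absorb} gives a position with handles of size $O(\eta)$, which suffices since $\eta$ was arbitrary.
\end{proof}

\begin{Remark}
The last paragraph alone would make the handles small in the range. However, their rims would then pull back to parallel copies of the original rims, which need not be small in $M$. The limiting map could crush these. The first two steps of the proof prevent this.
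\end{Remark}

\section{Folding the collar}\label{Fold}

Our main lemma reduces the mesh by any amount, at a cost that only depends on the original mesh.

\begin{lem}\label{main}
Let $(h,t,W)$ be a position of mesh less than $\epsilon$. For every $\eta>0$, there is a position $(h',t',W')$ of mesh less than $\eta$ such that $W'$ extends $W$ and $\rho(h,h')=O(\epsilon)$.
\end{lem}

\noindent To control the size and complex geometry of the limit, we must also be able to force the Stein domain to contain prescribed sets. By an {\em ellipsoid}, we mean a closed solid ellipsoid in a holomorphic chart. The device of joining many small convex sets by arcs is familiar from the work of Forn\ae ss and Stout \cite{FS}.

\begin{adden}\label{add}
Let $(h,t,W)$ be a position of mesh less than $\eta$, and let $B_1,\dots,B_q$ be disjoint ellipsoids in $X-W$ of $h$--size less than $\eta$. Then there is a position $(h',t,W')$ of mesh $O(\eta)$ such that $W'$ extends $W$, each $B_j$ lies in $W'$, and $\rho(h,h')=O(\eta)$.
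\end{adden}

\begin{proof}[Proof of Lemma~\ref{main}]
We can assume $\eta<\epsilon$, and it suffices to obtain mesh $O(\eta)$. We keep the notation $(h,t,W)$ while making preliminary changes.

First we make the collar thin in the domain. For some small $\tau>0$, the arcs $h(\{x\}\times[-t-\tau,t+\tau])$ still have $h$--size less than $\epsilon$. Choose $t_1<t/2$ so that each arc $\{x\}\times[-2t_1,2t_1]$ has diameter less than $\eta$. Precompose $h$ with a move that is supported in $M\times[-t-\tau,t+\tau]$, preserves the $M$--coordinate, and sends $H_{t_1}$ onto $H_t$. Then rename $t_1$ as $t$. If $n=2$, we also apply Lemma~\ref{shrink}, using neighborhoods of size $O(\epsilon)$. We have now changed $h$ by $O(\epsilon)$. The fibers have size $O(\epsilon)$, and the handles have size less than $\eta$.

Choose $b\in(t,2t)$ so that the arcs $h(\{x\}\times[-b,b])$ still have size $O(\epsilon)$. Fix a metric on $M$. By uniform continuity, there is a $\delta\in(0,t/2)$ such that
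\begin{equation}\label{small}
\diam h(S\times J)=O(\eta)\qquad\text{and}\qquad\diam(S\times[-b,b])=O(\eta)
\end{equation}
whenever $S\subset M$ has diameter at most $\delta$ and $J\subset[-b,b]$ is an interval of length at most $2\delta$. Take a triangulation of $M$ that is much finer than $\delta$. Let $R_-$ be its $(n-1)$--skeleton, and let $R_+$ be the $(n-1)$--skeleton of the dual cell structure. Since $\dim M=2n-1$, the complement of $R_-\cup R_+$ is a product with an open interval, and each line of the product lies in a single simplex. Thus, we can write
$$M=A_-\cup(\Sigma\times[-1,1])\cup A_+,$$
where $A_\pm$ is an arbitrarily thin regular neighborhood of $R_\pm$, and $\partial A_\pm=\Sigma\times\{\pm1\}$. Extend the product slightly into $A_\pm$, to $\Sigma\times[-2,2]$, keeping each arc $\{y\}\times[-2,2]$ of diameter less than $\delta$. The {\em walls} are the two disjoint sets comprising
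$$P=\big(A_-\times[-t,t-\delta]\big)\ \cup\ \big(A_+\times[-t+\delta,t]\big).$$
They meet $H_t$ in their {\em feet} $A_-\times\{-t\}$ and $A_+\times\{t\}$.

When $n=2$, we need the images of the feet to miss the handles. The tame graphs $h(R_\pm\times\{\pm t\})$ lie in the 3--manifold $h(\partial H_t)$, which meets the handles in their rims. By general position, we can push these graphs off the core circles of the rims, and then radially off the rims. This isotopy extends to a move that preserves $h(H_t)$ and is supported near the rims, so has size $O(\eta)$. Compose $h$ with this move, leaving $W$ and the handles unchanged. The result is still a position satisfying (\ref{small}), with fibers of size $O(\epsilon)$ and handles of size $O(\eta)$. Now take $A_\pm$ thin enough that the images of the feet miss the handles.

The walls are thickenings of the $n$--complexes $R_-\times[-t,t-\delta]$ and $R_+\times[-t+\delta,t]$. Subdividing the intervals finely exhibits $H_t\cup P$ as an $n$--handlebody on $H_t$, with each handle lying in a set $S\times J$ as in (\ref{small}). Hence, $h(H_t\cup P)$ is an $n$--handlebody on $W$ whose handles all have $h$--size $O(\eta)$. (When $n=2$, these include the handles of the position.)

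We now identify the region between the walls as a collar with short fibers. Over $A_-$ this region is $A_-\times[t-\delta,t]$, and over $A_+$ it is $A_+\times[-t,-t+\delta]$. Over $\Sigma\times[-2,2]$ it is $\Sigma\times Z$, where $Z$ is the subset
$$\big([-2,-1]\times[t-\delta,t]\big)\cup\big([-1,1]\times[-t,t]\big)\cup\big([1,2]\times[-t,-t+\delta]\big)$$
of the rectangle $Q=[-2,2]\times[-b,b]$. This is a strip that crosses $Q$ from left to right, descending in the middle. It is fibered by arcs joining its lower edge to its upper edge, such that the second coordinate varies by at most $2\delta$ on each arc. To see this, use vertical segments in the two arms. In the middle rectangle, use the segments from $(-1,v-2\delta)$ to $(1,v)$ for $-t+2\delta\le v\le t$, and fill each of the two remaining triangles with segments turning to become vertical.

Choose a homeomorphism $\psi$ of $Q$ that sends the segments $\{s\}\times[-t/2,t/2]$ onto these arcs. We take it to be the identity near the top and bottom edges of $Q$, and to have the form $(s,v)\mapsto(s,\psi_\pm(v))$ near $s=\pm2$. (When $n\ge3$, we round the corners and take $\psi$ smooth.) Define a move $\varphi$ supported in $M\times[-b,b]$ to be $\id_\Sigma\times\psi$ over $\Sigma\times[-2,2]$, and $\id\times\psi_\pm$ over the rest of $A_\pm$. Then
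$$\varphi(H_{t/2})=H_t\cup P.$$
Furthermore, $M$ is partitioned into sets $S$, each a point or an arc $\{y\}\times[-2,2]$, such that $\varphi$ preserves each $S\times[-b,b]$.

Set $h_1=h\circ\varphi$. By (\ref{small}), $\varphi$ displaces points by $O(\eta)$. Also by (\ref{small}), each set $h(S\times[-b,b])$ lies within $O(\eta)$ of a single arc $h(\{x\}\times[-b,b])$, so has diameter $O(\epsilon)$. Thus, $\rho(h,h_1)=O(\epsilon)$. Each new fiber $h_1(\{x\}\times[-t/2,t/2])$ lies in a set $h(S\times J)$ as in (\ref{small}), and its preimage has diameter less than $\eta$, so it has $h_1$--size $O(\eta)$. Finally, $h_1(H_{t/2})=h(H_t\cup P)$ is the above $n$--handlebody on $W$. Its handles have $h_1$--size $O(\eta)$, since their preimages have only been moved by $\varphi^{-1}$. Corollary~\ref{absorb} now gives the required position, with $t'=t/2$.
\end{proof}

\begin{proof}[Proof of Addendum~\ref{add}]
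Every point of $X-W$ can be joined to $W$ by following a fiber and then crossing at most one handle. The resulting path has $h$--size less than $2\eta$. Choose such a path starting in each $B_j$, and divert it around any other ellipsoids that it meets. After trimming and perturbing the paths, we have disjoint smooth arcs $\gamma_j$ of $h$--size $O(\eta)$ from $\partial B_j$ to $\partial W$, whose interiors miss $W$ and all of the ellipsoids. Choose disjoint neighborhoods $N_j$ of the sets $B_j\cup\gamma_j$, of $h$--size $O(\eta)$.

The disjoint union $W_1=W\cup\bigcup B_j$ is a Stein domain extending $W$. Thicken the arcs to smooth 1--handles on $W_1$. Their union with $W_1$ is the image of $W$ under a move supported in $\bigcup N_j$. By Theorem~\ref{stein}(a), a second such move carries this union onto a Stein domain $W'$ extending $W_1$. The composite $g$ preserves each $N_j$, so it has $h$--size $O(\eta)$. Since $g(W)=W'$, the required position is $(g\circ h,t,W')$, whose handles are the images of the old ones.
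\end{proof}

\section{Stein splittings}\label{Splittings}

We can now prove our main theorem. Recall that for $n\ge3$ the bicollar and handles in its hypothesis are smooth, while for $n=2$ they need only be topological.

\begin{thm}\label{split}
Let $M\subset X$ be a nonempty closed hypersurface with a bicollar, and suppose that $H_{1/2}$ is an $n$--handlebody. Then there is a homeomorphism $h$ of $X$, isotopic to the identity, for which $X-h(M)$ is Stein. It can be chosen so that $h(M)$ has measure zero and contains no nonconstant holomorphic disk.
\end{thm}

\begin{proof}
Corollary~\ref{absorb}, applied to the identity map and the empty Stein domain, gives an initial position. Applying Lemma~\ref{main} repeatedly, we obtain positions $(h_k,t_k,W_k)$ for $k\ge1$, such that the $k^{\rm th}$ has mesh less than $2^{-k}$, each $W_{k+1}$ extends $W_k$, and
$$\rho(h_k,h_{k+1})=O(2^{-k}).$$
Since $\eta$ can be arbitrarily small in that lemma, we can follow each application of it by two applications of Addendum~\ref{add} and retain these properties. We specify the ellipsoids below.

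The sequence $h_k$ is Cauchy with respect to $\rho$, so it converges to a homeomorphism $h$. The homeomorphism group of $X$ is locally contractible \cite{EK}, so $h$ is isotopic to $h_k$ for large $k$, and hence to the identity. We claim that
\begin{equation}\label{union}
X-h(M)=\bigcup_{k}\inter W_k.
\end{equation}
For $k\ge j$, the set $h_k(M)$ misses $h_k(H_{t_k})\supset W_k\supset W_j$. Passing to the limit shows that $h(M)$ misses $\inter W_j$. Conversely, each point of $X-\inter W_k$ lies on a fiber or in a handle of the $k^{\rm th}$ position. Every handle meets a fiber, and every fiber meets $h_k(M)$. Thus, $X-\inter W_k$ lies within distance $2^{1-k}$ of $h_k(M)$. A point that is in no $\inter W_k$ must therefore be in $h(M)$. This proves (\ref{union}), whose right side is Stein.

To obtain measure zero, we use the first application of the addendum at each step. If $W$ is the current Stein domain, the Vitali covering theorem gives finitely many disjoint coordinate balls in $X-W$, as small as required, that contain at least half of its volume. Absorbing these balls ensures that the volume of $X-\inter W_k$ approaches 0. By (\ref{union}), $h(M)$ has measure zero.

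The second application will exclude holomorphic disks. Fix a finite holomorphic atlas that is closed under permuting the coordinates. In each chart, consider the products $\Delta\times B\subset\C\times\C^{n-1}$ with closure in the chart, where $\Delta$ is an open disk and $B$ is a closed ball, both with rational center and radius. Each product determines the family of graphs of all holomorphic maps $\Delta\to B$. By Montel's theorem, this family is compact in the topology of locally uniform convergence. List the families as $\F_1,\F_2,\dots$. The image of any nonconstant holomorphic disk contains a member of some $\F_k$. By (\ref{union}), it now suffices to arrange that every member of $\F_k$ meets $\inter W_{k+1}$.

Let $W$ again be the current Stein domain. The members of $\F_k$ that miss $\inter W$ form a compact subfamily $\F$. No such graph lies in $\partial W$, by strict pseudoconvexity, so each has a point outside $W$. For each $f\in\F$, we can therefore choose a closed disk $\Delta_f\subset\Delta$ and a closed ball $B_f\subset\C^{n-1}$ with $f(\Delta_f)\subset\inter B_f$, such that $\Delta_f\times B_f$ misses $W$ and is as small as the addendum requires. The condition $f'(\Delta_f)\subset\inter B_f$ defines a neighborhood of $f$ in $\F$. Finitely many of these neighborhoods, say those of $f_1,\dots,f_q$, cover $\F$. Choose distinct points $z_j\in\Delta_{f_j}$. Then the sets $\{z_j\}\times B_{f_j}$ are disjoint, and every member of $\F$ meets one of them. Enclose these sets in the interiors of thin, disjoint ellipsoids, and absorb the ellipsoids by the addendum.
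\end{proof}

\begin{examples}\label{ex}
(a) A round 3--sphere cuts $\CP^2$ into a 0--handle and a disk bundle over the line at infinity. The latter consists of a 0--handle and a 2--handle. This proves Theorem~\ref{introCP2}.

(b) For any $X$, take a self-indexing Morse function with a unique local minimum and a unique local maximum, and let $M$ be its level set at $n+\frac12$. The two sides are connected handlebodies with indices at most $n$ and $n-1$, respectively. This completes the proof of Theorem~\ref{introAll}.

(c) In $\CP^n$, let $p=\lfloor n/2\rfloor$ and let $M$ be given by $\sum_{j\le p}|z_j|^2=\sum_{j>p}|z_j|^2$, in homogeneous coordinates $z_0,\dots,z_n$. Its sides are disk bundles over $\CP^p$ and $\CP^{n-p-1}$, both of real dimension at most $n$, so the theorem applies.

(d) In a projective surface, the theorem applies to the boundary of a tubular neighborhood of any smooth ample curve. The side that originally contained the compact curve is isotoped to a Stein open set, and so is the other side.
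\end{examples}

In high dimensions, we obtain a complete characterization.

\begin{cor}\label{iff}
Suppose that $n\ge3$. Let $M\subset X$ be a nonempty, closed, smooth, two-sided hypersurface, and let $H$ be obtained by cutting $X$ along $M$. The following are equivalent:
\begin{itemize}
\item[a)] $M$ is topologically ambiently isotopic to a hypersurface with Stein complement,
\item[b)] the pair $(H,\partial H)$ is $(n-1)$--connected,
\item[c)] $H$ is an $n$--handlebody.
\end{itemize}
\end{cor}

\begin{proof}
Given (a), $\inter H$ has a smoothing that admits an exhausting Morse function with indices at most $n$. Choose a regular sublevel set $K$ containing the complement of a collar of $\partial H$. A map $(D^j,\partial D^j)\to(H,\partial H)$ can be pushed into $\inter H$ with its boundary remaining outside $K$. If $j<n$, general position moves it off the $n$--dimensional core of $K$, and then off $K$ and into the collar. This proves (b). Given (b), Wall's theorem \cite{Wa} builds $H$ from a collar of $\partial H$ using only handles of index at least $n$, since $n-1\le\dim H-4$. Turning these upside down gives (c). Theorem~\ref{split} shows that (c) implies (a).
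\end{proof}

\section{Related phenomena}\label{Related}

We close by examining how far our hypersurfaces are from being smooth. When $n\ge3$, the homeomorphism $h$ of Theorem~\ref{split} is a uniform limit of diffeomorphisms. When $n=2$, this can be impossible, so the topological handles of Section~\ref{Handles} cannot be dispensed with. As in \cite{MinGen}, the obstruction is a minimal genus.

\begin{prop}
Let $h$ be a homeomorphism of $\CP^2$ sending the complement of a round 3--sphere to a Stein open set, and let $U$ be the image of the component containing the line at infinity. Then every smoothly embedded, closed, connected surface generating ${\rm H}_2(U)$ has genus at least 3. Thus, $U$ is an exotic smoothing of the Hopf line bundle, and $h$ is not a uniform limit of diffeomorphisms.
\end{prop}

\begin{proof}
Such a surface $F$ also generates ${\rm H}_2(\CP^2)$. The adjunction inequality for homologically essential surfaces in Stein surfaces \cite{N2} gives
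$$2g(F)-2\ge F\cdot F+|\langle c_1(U),F\rangle|=1+3.$$
The standard Hopf bundle has a generator of genus 0. A diffeomorphism sufficiently close to $h$ would also send the line at infinity to a smooth sphere generating ${\rm H}_2(U)$.
\end{proof}

In every dimension, the hypersurfaces without holomorphic disks given by Theorem~\ref{split} are locally irregular everywhere. By \cite{Sh} and \cite{Ch}, no nonempty open piece of one is the graph of a continuous function over a domain in $\C^{n-1}\times\R$, in any holomorphic chart. They resemble the sets of Wermer \cite{We}, which satisfy a maximum principle although they contain no analytic disks, except that ours are tame manifolds. Our construction gives no bound on their Hausdorff dimension below $2n$. We do not know whether $\CP^2$ can be split into two Stein open sets along a 3--manifold of finite 3--dimensional measure.

\end{document}
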